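\documentclass[aps,pra,onecolumn,fleqn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Exact Aharonov--Bohm Caging in a Lieb Lattice:\\
Minimal Spin, Allowed Fluxes and Zeeman Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic flux can stop all motion on certain lattices by making every band flat. We determine when this Aharonov--Bohm caging occurs in the Lieb lattice. If the nearest-neighbor hopping matrices are invertible, no gauge field, Zeeman texture or disorder can cage more than one third of the states. For arbitrary homogeneous nearest-neighbor hopping with fourfold symmetry, we classify the caging fluxes completely in terms of the number $N$ of internal states on a corner site. There is no flux-induced cage for $N\le2$. For $N=3$ one exists precisely at $\phi=\pi/2$, $\pi$ and $3\pi/2$, and for $N\ge4$ one exists at every flux. The spin-1 cage at $\phi=\pi$ has seven flat bands, whose deformation by a Zeeman field on the corner sites we obtain in closed form. With next-nearest-neighbor hopping, we also cage spin-$1/2$ particles exactly at $\phi=\pi$. All results are analytic.
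\end{abstract}
\maketitle

\section{Introduction}

Flat bands arise when hopping amplitudes cancel and leave eigenstates that occupy only a few sites \cite{leykam}. The extreme case is Aharonov--Bohm (AB) caging, in which a magnetic flux flattens the whole spectrum and every localized wave packet stays in a finite region. It was discovered in the dice lattice \cite{vidal} and has been observed in photonic rhombic chains \cite{photonic}. The Lieb lattice \cite{lieb} already has one flat band in three and is available with ultracold atoms \cite{taie}, so it is natural to ask whether a field can flatten the other two.

Chang and Zhou \cite{source} studied this lattice with Peierls phases and Zeeman splitting, and reported caging at flux $\phi=\pi$. Their model is not caged, however. Its nonzero energies are square roots of the shifted Hofstadter spectrum \cite{aoki}. For unit hopping at $\phi=\pi$ they satisfy $E^2=4\pm2(\cos^2k_x+\cos^2k_y)^{1/2}$, apart from a rigid Zeeman shift. A later study \cite{followup} confirmed numerically that four of the six subbands disperse, and obtained spin-selective slowing over finite times. The spectrum at irrational flux is a Cantor set \cite{cantor}, and adding sites along the bonds leaves Hofstadter bands between the flat ones \cite{marques}.

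Internal states offer further ways to interfere. On rhombic chains they give spin-selective \cite{ac} and non-Abelian \cite{li,yao} cages. For scalar periodic graphs there are criteria for a completely flat spectrum \cite{ks}, and generic potentials remove all flat bands \cite{fk}. To our knowledge, it has not been determined whether a spinful Lieb lattice can be caged, how many internal states this takes, or which fluxes allow it.

In this work we answer these questions. For nearest-neighbor models with the translation and fourfold rotation symmetry of the lattice, arbitrary on-site terms and $N$ states per corner site, the fluxes at which an AB cage can be built are exactly
\begin{equation}\label{main}
\begin{cases}
\text{none}, & N\le2,\\
\phi=\pi/2,\ \pi,\ 3\pi/2, & N=3,\\
\text{all }\phi, & N\ge4.
\end{cases}
\end{equation}
Sec.~\ref{model} defines the models. Sec.~\ref{inv} gives a sharp bound on the caged fraction for invertible hopping in arbitrary static fields. Sec.~\ref{sing} excludes every flux missing from Eq.~\eqref{main}, and Sec.~\ref{cages} constructs a cage at every flux listed. Spin-selective caging and the Zeeman deformation are discussed in Sec.~\ref{disc}, and Sec.~\ref{concl} concludes.

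\section{Engineering a Lieb Lattice with Internal States}\label{model}

Let $\bm e_0=(1,0)$, $\bm e_1=(0,1)$ and $\bm e_{j+2}=-\bm e_j$, with $j$ taken modulo 4. The corner sites $A$, which we call hubs, lie at $\bm r\in\mathbb Z^2$. The edge sites $B$ and $C$ lie at $\bm r+\bm e_0/2$ and $\bm r+\bm e_1/2$. A hub carries $N$ internal states and an edge site any finite number.

In a homogeneous nearest-neighbor model, the hop from $\bm r$ to $\bm r+\bm e_j/2$ is a matrix $J_j$ times a Peierls phase. The on-site terms are Hermitian matrices $V_A$, $V_0=V_2=V_B$ and $V_1=V_3=V_C$. They may include any linear or quadratic Zeeman coupling. The model is \emph{fourfold symmetric} if there are unitaries $R$ on the hub states and $R'$ on the edge states such that
\begin{equation}\label{sym}
R^4=1,\qquad J_{j+1}=R'J_jR^\dagger,\qquad V_{j+1}=R'V_jR'^\dagger,\qquad [R,V_A]=0 .
\end{equation}
A common phase of $R$ and $R'$ is irrelevant, so half-integer spin is included.

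A uniform flux $\phi$ per plaquette enters through the hub-to-hub translations $U_j$ along $\bm e_j$. With $\omega=e^{i\phi}$, we use the Landau gauge
\begin{equation}
(U_0\psi)(x,y)=\omega^y\psi(x-1,y),\qquad (U_1\psi)(x,y)=\psi(x,y-1),\qquad U_{j+2}=U_j^\dagger ,
\end{equation}
so that $U_jU_{j+1}=\omega U_{j+1}U_j$. The number $\phi/2\pi$ may be irrational.

A Hamiltonian $H$ is \emph{caged} if the range of $e^{-iHt}$ is bounded uniformly in $t$. This is equivalent to $H$ having finitely many energies, that is, to all bands being flat. Indeed, a finite spectrum makes $e^{-iHt}$ a polynomial in $H$ of bounded degree. Conversely, operators of bounded range that commute with the magnetic translations form a finite-dimensional space, so the powers of a caged $H$ are linearly dependent.

A model is an \emph{AB cage at $\phi$} if it is caged at $\phi$ but not at every flux, with the matrices $J_j$ and $V$ held fixed. This proviso discards confinement that has nothing to do with the field, such as that of disconnected clusters.

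\section{Energy Bands in the Presence of Invertible Hopping}\label{inv}

In this section only, we allow a much larger class of models. Let $H$ be any bounded Hermitian operator of finite range on the Lieb lattice, with $N$ states on every site. A bond is a pair of distinct sites with a nonzero hopping matrix. We make two assumptions:
\begin{enumerate}
\item The set of bonds is invariant under lattice translations and under inversion through a hub.
\item For some bond vector $\bm d$ of maximal length, all bonds with vector $\pm\bm d$ carry invertible matrices.
\end{enumerate}
The matrices may vary arbitrarily from place to place, and so may the on-site terms. This covers nonuniform flux, $U(N)$ gauge fields, Zeeman textures and disorder. It also covers time-reversal-symmetric spin--orbit hopping $t_0+i\bm\lambda\cdot\bm\sigma$, whose determinant is $t_0^2+|\bm\lambda|^2$.

Twice the position of any site is a lattice vector, so every site is an inversion center of the bond set. Each bond therefore continues along an infinite straight line of bonds. Let $\mathcal L$ be the set of sites on the lines with step $\bm d$. It is a union of sublattices.

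Let $\mathcal K$ be the span of all eigenstates supported in a box $\Lambda$ of $L\times L$ cells. Suppose that a nonzero $\psi\in\mathcal K$ vanishes outside $\mathcal L$, and choose $\bm x$ in its support with $\bm d\cdot\bm x$ maximal. Every other step $\bm d'\ne\bm d$ satisfies $\bm d\cdot\bm d'<|\bm d|^2$. The straight path from $\bm x$ is thus the only $n$-step path from the support to $\bm x+n\bm d$. Its matrices are invertible, so
\begin{equation}
(H^n\psi)(\bm x+n\bm d)\ne0\qquad\text{for all }n .
\end{equation}
This contradicts $H^n\psi\in\mathcal K$. A state in $\mathcal K$ is therefore determined by its values off $\mathcal L$, and
\begin{equation}\label{third}
\frac{\dim\mathcal K}{3NL^2}\le
\begin{cases}
1/3 & \text{if $\bm d$ joins different sublattices},\\
2/3 & \text{otherwise}.
\end{cases}
\end{equation}
Extremal paths are a familiar tool for periodic operators \cite{ks,fk}. Here the matrices need not be periodic.

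The first case includes nearest-neighbor hopping, with or without $B$--$C$ hopping. Both bounds are attained as $L\to\infty$. In the ordinary Lieb model, the $2L^2$ edge amplitudes of a zero mode obey only $L^2+O(L)$ constraints. For the second bound take $H=\sum_{\bm r}|s_{\bm r}\rangle\langle s_{\bm r}|$, where $s_{\bm r}$ is the sum of hub $\bm r$ and its four neighbors. Then $3L^2$ amplitudes obey $L^2+O(L)$ constraints.

For uniform flux and otherwise periodic coefficients, Eq.~\eqref{third} also bounds the total weight of all $\delta$ peaks in the density of states (DOS). This follows by the boundary count of Ref.~\cite{ds}. The trace over $\Lambda$ of an eigenprojection is at most the dimension of the space of its eigenstates restricted to $\Lambda$. Requiring a restriction to vanish on a boundary layer twice as wide as the hopping range imposes $O(L)$ conditions and makes it an eigenstate supported in $\Lambda$. One then sums over any finite set of energies and lets $L\to\infty$.

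Thus no flux or Zeeman field raises the flat-band fraction of the model in Ref.~\cite{source} above its zero-field value $1/3$. A nearest-neighbor cage requires singular hopping matrices.

\section{Energy Bands in the Presence of Singular Hopping}\label{sing}

We return to the models of Sec.~\ref{model}. For large real $E$, the hub block of $(E-H)^{-1}$ is the inverse of
\begin{equation}\label{M}
M=W-\sum_jT_jU_j,\qquad T_j=J_{j+2}^\dagger(E-V_j)^{-1}J_j,\qquad W=E-V_A-\sum_jJ_j^\dagger(E-V_j)^{-1}J_j .
\end{equation}
These matrices are rational in $E$ and independent of $\phi$. They satisfy $T_{j+2}=T_j^\dagger$, $W=E+O(1)$ and $T_j=O(1/E)$. The other blocks of the resolvent are obtained from $M^{-1}$ by operations of bounded range. Hence $H$ is caged if and only if the range of $M^{-1}$ is bounded uniformly for large $E$.

We will use one elementary fact, which we call the \emph{scalar test}. A Hermitian Laurent polynomial in $U_0,U_1$ with scalar coefficients has an inverse of finite range only if it is constant. To see this, order the monomials along a generic direction. The highest terms of two factors multiply without cancellation, and so do the lowest. If the product is $1$, each factor is a single monomial, and a Hermitian monomial is constant.

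\subsection{At most two states}

Fourier transformation in $x$ replaces $U_0$ by $u_y=\omega^yu$, with $|u|=1$, and gives
\begin{equation}\label{rows}
(M\psi)_y=D(u_y)\psi_y-T_1\psi_{y-1}-T_1^\dagger\psi_{y+1},\qquad D(u)=W-T_0u-T_0^\dagger\bar u>0 .
\end{equation}
If $H$ is caged, $M^{-1}$ is a Laurent polynomial in $U_0,U_1$. The equation $M\psi=\delta_{y0}\,\xi$ then has a finitely supported solution for every $u$ and every $\xi\in\mathbb C^N$.

For $T_1\ne0$ write $T_1=XY^\dagger$, where $X$ and $Y$ have independent columns. We claim that caging forces
\begin{equation}\label{theta}
\det\Theta(u)\equiv0,\qquad \Theta(u)=Y^\dagger D(u)^{-1}X .
\end{equation}
Otherwise $\det\Theta$ has finitely many zeros, and we can choose $u$ so that every $\Theta(u_y)$ is invertible. With $a_y=Y^\dagger\psi_y$ and $b_y=X^\dagger\psi_y$, the equation reads
\begin{equation}
D(u_y)\psi_y=Xa_{y-1}+Yb_{y+1}+\delta_{y0}\,\xi .
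\end{equation}
If $y\ge1$ and $a_y=b_{y+1}=0$, then $\Theta(u_y)a_{y-1}=0$. It follows that $a_{y-1}=0$, $\psi_y=0$ and $b_y=0$. Descending from large $y$ gives $a_0=b_1=0$. Ascending in the same way, with $\Theta^\dagger$, gives $a_{-1}=0$. Row $0$ now says $Y^\dagger D(u)^{-1}\xi=0$ for every $\xi$, which is false. This proves Eq.~\eqref{theta}, and in particular $T_1$ is singular.

If $T_1$ has rank one, Eq.~\eqref{theta} says $\Theta\equiv0$, a condition that does not involve $\phi$. In the Neumann series of $M^{-1}$ in the vertical hopping, two successive hops in the same direction produce a factor $\Theta$ or $\Theta^\dagger$. The hops must therefore alternate, and $M^{-1}$ connects only equal or adjacent rows \emph{at every flux}. The same holds trivially if $T_1=0$, and the argument applies equally to $T_0$ and the columns.

Thus a caged model whose $T_j$ have rank at most one is caged at every flux. For $N\le2$ this is the only possibility, which proves the first line of Eq.~\eqref{main} without using rotation symmetry.

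\subsection{Three states and $\phi=\pm\pi/2$}

Consider a fourfold symmetric AB cage with $N=3$. Then $T_{j+1}=RT_jR^\dagger$ and $[R,W]=0$. By the preceding subsection and rationality in $E$, the $T_j$ have rank two for all large $E$. Let $v_j=R^jv_0$ span $\ker T_j$.

The matrix $\Theta(u)$ is singular exactly when $D(u)v_1$ lies in the range of $T_1$, which is $v_3^\perp$. Comparing powers of $u$ turns Eq.~\eqref{theta} into
\begin{equation}\label{orth}
\langle v_3|W|v_1\rangle=\langle v_3|T_0|v_1\rangle=\langle v_1|T_0|v_3\rangle=0 .
\end{equation}
Since $W>0$, the vectors $v_j$ span either a plane or all of $\mathbb C^3$.

Suppose they span a plane at some large $E$. Replace $M$ by $W^{-1/2}MW^{-1/2}$, so that $W=1$, and normalize the $v_j$. The unit normal $h$ to the plane is an eigenvector of $R$. Multiplying $R$ by a power of $i$, we may assume $Rh=h$.

The vector $v_0$ has components in exactly two eigenspaces of $R$, and $\langle v_0|R^2|v_0\rangle=0$. The two weights are therefore equal, and the two eigenvalues differ by a factor $\pm i$. Consequently $g=\langle v_j|v_{j+1}\rangle$ satisfies $g^2=\pm i/2$.

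Expand $T_0$ in the orthonormal basis $v_0,v_2,h$, using $T_0v_0=T_0^\dagger v_2=0$. Equation~\eqref{orth} removes the term $|v_0\rangle\langle v_2|$, and $T_2=T_0^\dagger$ then gives
\begin{equation}
T_j=a|v_j\rangle\langle h|+\bar a|h\rangle\langle v_{j+2}|+c|h\rangle\langle h|,\qquad a\ne0,\quad c\in\mathbb R .
\end{equation}
Eliminating the plane leaves the scalar operator $1-c\sum_jU_j-|a|^2F^\dagger F$, where $F=\sum_jv_jU_j$. From $\langle v_j|v_{j+2}\rangle=0$ and $U_jU_{j+1}=\omega U_{j+1}U_j$ we find
\begin{equation}\label{FF}
F^\dagger F=4+(g+\omega\bar g)\sum_jU_{j+1}U_j .
\end{equation}
The scalar test requires $\omega=-g/\bar g=\mp i$. Thus $\phi=\pi/2$ or $3\pi/2$.

\subsection{Three states and $\phi=\pi$}

In the remaining case the $v_j$ span $\mathbb C^3$ for all large $E$. Then any three of them are independent, and $R$ has three distinct eigenvalues, which we may take to be $1$ and $\pm i$. Define the coordinates
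\begin{equation}
p_j(\psi)=\det(v_0,v_1,R^{-j}\psi).
\end{equation}
The form $p_j$ vanishes on $v_j$ and $v_{j+1}$, but not on $v_{j+2}$ or $v_{j+3}$. These coordinates identify $\mathbb C^3$ with the hyperplane $p_0-p_1+p_2-p_3=0$, on which $R$ acts as a cyclic shift. We write $\bar p_jp_l$ for the form $(\chi,\psi)\mapsto\overline{p_j(\chi)}\,p_l(\psi)$.

Since $T_0v_0=T_0^\dagger v_2=0$, the form $\langle\chi|T_0|\psi\rangle$ is a combination of $\bar p_1p_0$, $\bar p_2p_3$, $\bar p_1p_3$ and $\bar p_2p_0$. Equation~\eqref{orth} removes the last two, and $T_2=T_0^\dagger$ relates the first two:
\begin{equation}
T_j=\eta\,\bar p_{j+1}p_j+\bar\eta\,\bar p_{j+2}p_{j+3},\qquad \eta=\eta_1+i\eta_2\ne0 .
\end{equation}
Every $R$-invariant Hermitian form can be written as
\begin{equation}
W=\sum_j\bigl(\alpha\,\bar p_jp_j+\beta\,\bar p_{j+1}p_j+\bar\beta\,\bar p_jp_{j+1}\bigr),\qquad \alpha\in\mathbb R .
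\end{equation}
We use the basis $\mathsf n=(1,1,0,0)\propto v_3$, $\mathsf s=(0,0,1,1)\propto v_1$ and $\mathsf m=(1,-1,-1,1)$. Equation~\eqref{orth} gives $\operatorname{Re}\beta=0$. Put $w=\alpha+2\beta$. Then $\langle\mathsf n|W|\mathsf n\rangle=2\alpha$ and $\langle\mathsf n|T_0|\mathsf n\rangle=\eta$, so
\begin{equation}\label{large}
\operatorname{Re}w=\alpha>0,\qquad |w/\eta|\to\infty\quad\text{as }E\to\infty .
\end{equation}

With $\zeta=w-\eta u$ and $\zeta'=w-\eta\bar\omega\bar u$, the matrix elements needed in Eq.~\eqref{rows} are
\begin{equation}
\begin{aligned}
&D_{\mathsf{nn}}(u)=2\operatorname{Re}\zeta, && D_{\mathsf{nm}}(u)=2i\operatorname{Im}\zeta,\qquad D_{\mathsf{ns}}=0,\\
&D_{\mathsf{ss}}(\omega u)=2\operatorname{Re}\zeta', && D_{\mathsf{ms}}(\omega u)=2i\operatorname{Im}\zeta',\\
&(T_1)_{\mathsf{sn}}=(T_1)_{\mathsf{mm}}=2\eta_1,\quad && (T_1)_{\mathsf{sm}}=(T_1)_{\mathsf{mn}}=-2i\eta_2 .
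\end{aligned}
\end{equation}
All other elements of $T_1$ vanish. The states $\mathsf n_y$ and $\mathsf s_{y+1}$ therefore form a dimer coupled only to $\mathsf m_y$ and $\mathsf m_{y+1}$. Eliminating the dimers leaves a scalar nearest-neighbor chain. Its hopping from $y$ to $y+1$ is a nonzero multiple of the minor of $M$ with rows $(\mathsf n_y,\mathsf s_{y+1},\mathsf m_{y+1})$ and columns $(\mathsf m_y,\mathsf n_y,\mathsf s_{y+1})$. This minor equals $8\Delta(u_y)$, where
\begin{equation}
\Delta(u)=\det\begin{pmatrix}
i\operatorname{Im}\zeta&\operatorname{Re}\zeta&-\eta_1\\
i\eta_2&-\eta_1&\operatorname{Re}\zeta'\\
-\eta_1&i\eta_2&i\operatorname{Im}\zeta'
\end{pmatrix}
=-\operatorname{Re}\bigl[\eta\,(\zeta\zeta'-|\eta|^2)\bigr].
\end{equation}

If $\Delta\not\equiv0$, we can choose $u$ so that all hoppings of the chain are nonzero. Such a chain maps a nonzero finitely supported state to a state on at least two sites, so its inverse cannot have finite range. Hence $\Delta\equiv0$, and its Fourier coefficients give
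\begin{equation}\label{two}
w\eta^2+\omega\bar w\bar\eta^2=0,\qquad \operatorname{Re}\bigl[\eta w^2+\bar\omega\eta^3-\eta|\eta|^2\bigr]=0 .
\end{equation}
Set $z=\eta/\bar\eta$. The first equation is $\bar w=-\bar\omega wz^2$. Substituting it into the second yields
\begin{equation}\label{curve}
z\,(w/\bar\eta)^2P(z)=-\omega Q(z),\qquad P(z)=z^3+\omega^2,\qquad Q(z)=P(z)-\omega z(z+1).
\end{equation}

We now use the fact that Eq.~\eqref{curve} holds at all large energies. Take $v_0$ to be a nonzero column of the adjugate of $T_0$. Then $\eta$, $w$ and their conjugates are rational functions of the real variable $E$, and we continue them to the Riemann sphere. Equation~\eqref{curve} shows that $zP(z)Q(z)$ is the square of a rational function of $E$.

As a function of $z$, however, $zPQ$ has odd order at four or more points. It has a simple zero at $0$ and a pole of order seven at $\infty$. It also has simple zeros at the roots of $P$ other than $-1$, of which there are at least two. If $z(E)$ had degree $d\ge1$, it would take each of these four values only with even multiplicity. Its total ramification would then be at least $4\cdot d/2=2d$, whereas the Riemann--Hurwitz formula gives $2d-2$. Therefore $z$ is constant.

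Equations~\eqref{large} and \eqref{curve} now force $P(z)=Q(z)=0$, so $z=-1$ and $\omega^2=1$. The first of Eqs.~\eqref{two} becomes $w=-\omega\bar w$, and $\operatorname{Re}w>0$ excludes $\omega=1$. Thus $\phi=\pi$. This completes the exclusion of all fluxes missing from Eq.~\eqref{main}.

\section{Exact Cages at $\phi=\pi$ and at Arbitrary Flux}\label{cages}

The constructions use the in-plane spinors
\begin{equation}
|\nu_j\rangle=\frac{|{\uparrow}\rangle+i^j|{\downarrow}\rangle}{\sqrt2},\qquad \langle\nu_j|\nu_{j+2}\rangle=0,\qquad |\nu_{j+2}\rangle\langle\nu_j|=\tfrac12(\sigma_z+i\,\bm e_{j+1}\cdot\bm\sigma).
\end{equation}
They are permuted cyclically by $\rho=\operatorname{diag}(1,i)$. Assigning orthogonal spinors to opposite bonds is the mechanism of the Creutz ladder \cite{creutz}. On-site terms are zero unless stated otherwise.

\subsection{Spin 1 at $\phi=\pi$}\label{spin1}

Put spin 1 on the hubs and spin $1/2$ on the edges. As in the valence-bond construction \cite{aklt}, regard spin 1 as the symmetric subspace of two spins $1/2$. On this subspace take
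\begin{equation}
J_j=\langle\nu_j|\otimes1 .
\end{equation}
This satisfies Eq.~\eqref{sym} with $R=\rho\otimes\rho$ and $R'=\rho$. The compression of $\bm\sigma\otimes1$ to the symmetric subspace is the spin-1 operator $\bm S$. The hub block of $H^2$ is therefore $2+K$, where
\begin{equation}
K=\tfrac12\sum_j(S_z+i\,\bm e_{j+1}\cdot\bm S)\,U_j .
\end{equation}
This is a spin-1 version of the massless Qi--Wu--Zhang hopping \cite{qwz}, placed in a magnetic field.

At $\phi=\pi$ the Bloch representation is $U_0=e^{-ik_x}\tau_x$, $U_1=e^{-ik_y}\tau_y$, with Pauli matrices $\tau$ acting on the doubled cell. Then
\begin{equation}\label{K}
K=\tau_x\,\bm n_1\cdot\bm S+\tau_y\,\bm n_2\cdot\bm S,\qquad \bm n_1=(0,\sin k_x,\cos k_x),\quad \bm n_2=(-\sin k_y,0,\cos k_y).
\end{equation}
The off-diagonal block is $\bm a\cdot\bm S$, where $\bm a=\bm n_1-i\bm n_2$ has $|\bm a|^2=2$. In the Cartesian basis $(S_a)_{bc}=-i\epsilon_{abc}$, and
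\begin{equation}
(\bm a\cdot\bm S)^\dagger(\bm a\cdot\bm S)=|\bm a|^2-|\bm a\rangle\langle\bm a| .
\end{equation}
Its eigenvalues are $2,2,0$ for every $\bm k$, so $K^3=2K$. Thus all seven bands per cell are flat:
\begin{equation}\label{seven}
E=0,\qquad \pm\sqrt{2-\sqrt2},\qquad \pm\sqrt2,\qquad \pm\sqrt{2+\sqrt2}.
\end{equation}
At $\phi=0$ one has instead $K=(\bm n_1+\bm n_2)\cdot\bm S$, with eigenvalues
\begin{equation}\label{zero}
0,\qquad \pm\sqrt{2+2\cos k_x\cos k_y}.
\end{equation}
Two of these disperse, so the model is an AB cage at $\phi=\pi$.

\subsection{Four states at any flux and three states at $\phi=\pm\pi/2$}

Take hub states $h$ and $|m\rangle$, with $m=0,\pm1$. Let $Rh=h$ and $R|m\rangle=i^{m+\mu}|m\rangle$, where $\mu\in\{0,1\}$. For $\kappa\in[-1,1]$ put $c_0=1/2$, $c_{\pm1}=(1\pm\kappa)/4$ and
\begin{equation}
f_j=R^j\sum_m\sqrt{c_m}\,|m\rangle,\qquad q_j=R^j\sum_m\sqrt{\tfrac12-c_m}\,|m\rangle .
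\end{equation}
Each edge site carries two doublets, with spinors $\nu_j$ and $\nu'_j$, and $R'=\rho\oplus\rho$. The symmetric hopping
\begin{equation}
J_j=|\nu_j\rangle\langle h|+|\nu_{j+2}\rangle\langle f_j|+|\nu'_j\rangle\langle q_j|
\end{equation}
gives
\begin{equation}
\sum_jJ_j^\dagger J_j=2+2|h\rangle\langle h|,\qquad J_{j+2}^\dagger J_j=|f_{j+2}\rangle\langle h|+|h\rangle\langle f_j| .
\end{equation}
The block of $M$ on the states $|m\rangle$ is a multiple of the identity. Eliminating it leaves a constant plus a nonzero multiple of $F^\dagger F$, with $F=\sum_jf_{j+2}U_j$. Since $\langle f_j|f_{j+2}\rangle=0$, Eq.~\eqref{FF} applies with $g=i^\mu(1+i\kappa)/2$. By the scalar test, the model is caged if and only if $g+\omega\bar g=0$, that is,
\begin{equation}
\phi=(\mu+1)\pi+2\arctan\kappa\pmod{2\pi}.
\end{equation}
Every flux has this form. The cancellation is the two-path interference of the dice lattice \cite{vidal}, with the spin overlap $g$ supplying an adjustable phase.

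Adding uncoupled hub states covers all $N>4$. At $\kappa=1$, the state $|{-1}\rangle$ and the primed doublets decouple from the rest and can be deleted. This leaves $N=3$ cages at $\phi=3\pi/2$ for $\mu=0$ and at $\phi=\pi/2$ for $\mu=1$. Together with Sec.~\ref{spin1}, this proves Eq.~\eqref{main}.

\subsection{Spin $1/2$ with $B$--$C$ hopping}\label{half}

One more neighbor shell removes the obstruction for spin $1/2$. Let $|\bm r,j\rangle$ be the state with spinor $\nu_j$ on site $\bm r+\bm e_j/2$, multiplied by the Peierls phase of the bond from $\bm r$. These states form an orthonormal basis of the edge space. Suppressing $\bm r$, take
\begin{equation}
H=(\bm B\cdot\bm\sigma)_A+t_{AB}\bigl(|\chi\rangle\langle A{\uparrow}|+\text{h.c.}\bigr)+t_{BC}\,\Gamma,\qquad
|\chi\rangle=\sum_j|j\rangle,\qquad \Gamma=i\sum_j|j+1\rangle\langle j|\,U_j+\text{h.c.},
\end{equation}
with real nonzero $t_{AB}$ and $t_{BC}$, and an arbitrary Zeeman field $\bm B$ on the hubs. The operator $\Gamma$ joins neighboring $B$ and $C$ sites into disjoint rings of four states. Its Peierls phases are taken along the path through the common hub. Straight paths change them by a constant $\pm\phi/8$, which can be absorbed into the hopping phase.

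Direct multiplication gives
\begin{equation}
\langle\chi|\Gamma|\chi\rangle=0,\qquad \Gamma^2=2-(1+\omega)\sum_j|j+2\rangle\langle j|\,U_{j+1}U_j .
\end{equation}
At $\phi=\pi$ we have $\Gamma^2=2$. The states $A{\uparrow}$, $A{\downarrow}$, $\chi$ and $\Gamma\chi$ at each $\bm r$ then span an invariant subspace, and these subspaces are mutually orthogonal. On their complement $H=t_{BC}\Gamma$. Thus all six bands are flat for every $\bm B$. They lie at $\pm\sqrt2\,t_{BC}$ and at the four roots of
\begin{equation}\label{quartic}
(E^2-|\bm B|^2)(E^2-2t_{BC}^2)=4t_{AB}^2E(E+B_z).
\end{equation}
At any other flux, the self-energy $t_{AB}^2\langle\chi|(E-t_{BC}\Gamma)^{-1}|\chi\rangle$ has finite range and a nonconstant term of order $E^{-3}$. The scalar test then excludes caging.

\section{Physical Discussion}\label{disc}

\subsection{Aharonov--Bohm Effect}

These cages turn the spin-selective slowing of Ref.~\cite{followup} into exact confinement. Give the particle of Sec.~\ref{spin1} an additional conserved two-valued label, and let its components feel the fluxes $(\pi,0)$ used in that work.

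The first component obeys $K^3=2K$. Released on a hub, it stays forever on the hubs at most two steps away and their adjacent edge sites. The second component overlaps the dispersive bands of Eq.~\eqref{zero}, because the null vector of $K$ rotates with $\bm k$, and so it spreads ballistically. The ratio of the two mean-square displacements therefore vanishes as $O(t^{-2})$. Exchanging the fluxes exchanges the components. A uniform Zeeman coupling to the label shifts the two spectra without changing their motion.

\subsection{Zeeman Splitting}

In the spin-$1/2$ cage, a Zeeman field on the hubs moves the flat bands according to Eq.~\eqref{quartic} and leaves the confinement intact. In the spin-1 cage it opens the cage.

To see this, take $V_A=B_zS_z$ at $\phi=\pi$. By Eq.~\eqref{M}, $E\ne0$ is a band energy when $\lambda=E^2-2$ is an eigenvalue of
\begin{equation}
K_b=K+bS_z=\sum_aG_a\otimes S_a,\qquad \bm G=\tau_x\bm n_1+\tau_y\bm n_2+b\hat{\bm z},\qquad b=EB_z .
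\end{equation}
Complex conjugation in the Cartesian basis, combined with $\tau_x$, reverses the sign of $K_b$. Its characteristic polynomial is therefore even. The identities $\operatorname{tr}S_aS_b=2\delta_{ab}$ and $\operatorname{tr}S_aS_bS_cS_d=\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc}$ give
\begin{equation}
\operatorname{tr}K_b^2=4(2+b^2),\qquad \operatorname{tr}K_b^4=4(2+b^2)^2+16b^2(\cos^2k_x+\cos^2k_y).
\end{equation}

For an invertible $3\times3$ matrix $O$, one has $(O\bm a)\cdot\bm S=(\det O)\,O^{-T}(\bm a\cdot\bm S)O^{-1}$. Hence $\det K_b$ is proportional to the squared triple product of $\bm n_1$, $\bm n_2$ and $b\hat{\bm z}$. The constant is $\det(\tau_xS_x+\tau_yS_y+S_z)=-4$. The exact band equation is thus
\begin{equation}\label{zeeman}
\lambda^2\bigl[(\lambda^2-2-b^2)^2-4b^2(\cos^2k_x+\cos^2k_y)\bigr]=4b^2\sin^2k_x\sin^2k_y .
\end{equation}
At $B_z=0$ it reproduces the nonzero levels of Eq.~\eqref{seven}. For $B_z\ne0$ and $E\ne0$, the term in $\cos^2k_x\cos^2k_y$ cannot cancel, so no nonzero energy is flat. Only the zero-energy band survives. It lives on the edge sites and has one state per cell, since $2+K>0$. Any nonzero $B_z$ therefore lowers the weight of the $\delta$ peaks in the DOS from $1$ to $1/7$.

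\section{Conclusion}\label{concl}

In summary, Peierls phases and Zeeman fields cannot cage the Lieb lattice when its nearest-neighbor hopping is invertible: at most one third of the states are compactly localized. With singular spin-dependent hopping and fourfold symmetry, three hub states are necessary and sufficient for an AB cage. They allow exactly the fluxes $\pi/2$, $\pi$ and $3\pi/2$, while four states allow any flux. Spin $1/2$ suffices at $\phi=\pi$ once $B$--$C$ hopping is added. The classification in Eq.~\eqref{main} concerns noninteracting nearest-neighbor models with the period of the lattice. We have not classified larger unit cells, or three-state models without rotation symmetry.

\end{document}
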